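\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\ret}{\mathsf{ret}}
\newcommand{\acc}{\mathsf{acc}}
\newcommand{\rej}{\mathsf{rej}}
\newcommand{\ex}{\mathrm{exit}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Deterministic Approximate Counting in Bicircular Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic fully polynomial-time approximation scheme (FPTAS) for the number of bases, and for the number of independent sets, of the bicircular matroid of an arbitrary graph. Both problems are \#P-hard, and the known polynomial-time approximation schemes for them are randomized. No assumption is made on the degrees or the structure of the graph.

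The result follows from a derandomization of loop-erased random walks that halt with constant probability whenever they close a cycle. The walks may be polynomially long and may backtrack freely. The same derandomization gives an FPTAS for the all-terminal unreliability of planar networks with arbitrary failure probabilities, and an FPTAS for the influence spread in the linear threshold model on arbitrary networks.
\end{abstract}

\section{Introduction}

Counting the bases of a matroid is a basic problem in combinatorics and in the theory of algorithms. It is also a problem for which randomized algorithms are far ahead of deterministic ones. Anari, Liu, Oveis Gharan and Vinzant~\cite{ALOV19} gave a fully polynomial-time randomized approximation scheme (FPRAS) for every matroid presented by an independence oracle. In the oracle model, deterministic polynomial-time algorithms cannot even achieve a polynomial approximation factor~\cite{ABF94}. A deterministic scheme must therefore use an explicit description of the matroid.

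Let $G=(V,E)$ be a graph, possibly with loops and parallel edges. A set $F\subseteq E$ is a \emph{pseudoforest} if each component of $(V,F)$ contains at most one cycle. The pseudoforests are the independent sets of the \emph{bicircular matroid} of $G$, and the maximal pseudoforests are its bases. Given edge weights $\beta_e\ge0$ and a cycle weight $\gamma\ge 0$, define the partition function
\[
Z_\gamma(G)=\sum_{F\text{ pseudoforest}}\gamma^{c(F)}\prod_{e\in F}\beta_e ,
\]
where $c(F)$ is the number of cycles in $F$ and $0^0=1$. Thus $Z_1$ is the generating function of the independent sets of the bicircular matroid, and $Z_0$ is that of the forests of $G$.

The bases of a graphic matroid are counted exactly by the matrix-tree theorem. In contrast, Gim\'enez and Noy~\cite{GN06} proved that counting the bases or the independent sets of a bicircular matroid is \#P-hard. Guo and Jerrum~\cite{GJ21} gave an FPRAS for the bases, and so exhibited a natural class of matroids for which exact counting is hard and approximate counting is easy. Their algorithm is a ``popping'' algorithm, as is their FPRAS for network reliability~\cite{GJ19}. Such algorithms have been difficult to derandomize; see~\cite{AFGWW25}. In particular, it has remained open whether randomness is needed for approximate counting in bicircular matroids.

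\subsection{Our results}

We show that it is not needed. By an FPTAS we mean a deterministic algorithm that computes a quantity within relative error $\eps$ in time polynomial in the input length and $1/\eps$.

\begin{theorem}\label{thm:bases}
There is an FPTAS for the number of bases, and an FPTAS for the number of independent sets, of the bicircular matroid of an arbitrary graph.
\end{theorem}

This is a consequence of a weighted statement. All numerical inputs in this paper are rational.

\begin{theorem}\label{thm:weighted}
Let $\beta_{\max}$ be the largest edge weight of $G$.
\begin{enumerate}
\item\label{item:positive} For every fixed rational $\gamma\in(0,2]$, the value $Z_\gamma(G)$ can be computed deterministically within relative error $\eps$ in time polynomial in the input length, $\beta_{\max}$ and $1/\eps$.
\item\label{item:zero} Given a number $\Lambda$ with $Z_1(G)\le\Lambda Z_0(G)$, the value $Z_0(G)$ can be computed deterministically within relative error $\eps$ in time polynomial in the input length, $\beta_{\max}$, $\Lambda$ and $1/\eps$.
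\end{enumerate}
\end{theorem}

The degree of the polynomial in Item~\ref{item:positive} is $O(1/\gamma)$, and we have not tried to optimize it. The theorem does not give an FPTAS for counting the forests of an arbitrary graph.

\subsubsection{Errors along long walks}

We write ratios of partition functions as acceptance probabilities of a random walk that keeps a self-avoiding path on a stack. The walk can extend the path or retreat along it. When it closes a cycle, it erases the cycle with probability $t=1-\gamma/2$ and halts otherwise. On a long induced path with large edge weights it behaves like simple random walk. It therefore cannot be truncated after logarithmically many steps, and its trajectories cannot be enumerated.

Instead we compute, from the deepest stacks to the shallowest, short lists of trajectories that stand in for the rest of the walk. The lists are kept short by greedy compression in a Hilbert space, as in the recent work of Yin and Zhang~\cite{YZ26}. A compressed list is accurate on average over the stacks, provided that the average is taken under a Markovian weight, for which inner products can be computed.

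The difficulty is that the final error is an average under a different weight, namely the expected number $w_t(S)$ of visits to the stack $S$. The weight $w_0$ has a Markovian majorant of polynomial total mass, but $w_t(S)/w_0(S)$ may be exponential in the length of $S$. We overcome this with the inequality
\[
w_t(S)\le w_0(S)^{1-t}\,w_1(S)^{t}.
\]
We never compute with $w_1$. It is enough that $w_1$ belongs to a genuine random walk, so that its total mass is an expected running time. H\"older's inequality then transfers accuracy from $w_0$ to $w_t$ at a polynomial cost. For bicircular matroids $t=1/2$, and this step is the Cauchy--Schwarz inequality.

\subsubsection{Further consequences}

\paragraph{Network unreliability.}
Suppose that each edge $e$ of a graph fails independently with probability $q_e$. The \emph{all-terminal unreliability} is the probability that the surviving graph is disconnected. Computing it is \#P-hard even for planar graphs~\cite{Ver05}. Karger~\cite{Kar99} gave an FPRAS for all graphs, and derandomized it for networks whose unreliability is polynomially small. For the remaining networks his scheme uses direct simulation. We remove the randomness for all planar networks.

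\begin{theorem}\label{thm:unreliability}
There is an FPTAS for the all-terminal unreliability of planar graphs with arbitrary edge failure probabilities.
\end{theorem}

\paragraph{Influence spread.}
In the \emph{linear threshold model}~\cite{KKT03} we are given weights $b_{uv}\ge0$ for distinct vertices $u,v$, with $\sum_u b_{uv}\le1$ for each $v$. Every vertex draws an independent threshold uniformly from $[0,1]$. A seed set $X$ is active initially, and a vertex $v$ becomes active once the sum of $b_{uv}$ over the active $u$ reaches its threshold. The \emph{influence spread} $\sigma(X)$ is the expected final number of active vertices. It is \#P-hard to compute~\cite{CYZ10}, and the $(1-1/e-\eps)$-approximation of Kempe, Kleinberg and Tardos~\cite{KKT03} for maximizing it relies on sampling.

\begin{theorem}\label{thm:influence}
There is an FPTAS for $\sigma(X)$ in the linear threshold model. Consequently, $\max_{|X|=k}\sigma(X)$ has a deterministic $(1-1/e-\eps)$-approximation algorithm running in time polynomial in the input length and $1/\eps$.
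\end{theorem}

\subsection{Related works}

For general matroids of rank $r$, Anari, Oveis Gharan and Vinzant~\cite{AOV18} approximate the number of bases deterministically within a factor $2^{O(r)}$. The sampler of Guo and Jerrum~\cite{GJ21} is a variant of Wilson's algorithm~\cite{Wil96} in which some cycles are kept. Essentially the same sampler was found by Kassel and Kenyon~\cite{KK17}. Our walk adds a retreat move to theirs, which accounts for the tree components of a pseudoforest. The underlying identity, Lemma~\ref{lem:recursion}, is a version of expansions used by Caracciolo \emph{et al.}~\cite{CJSSS04} for forests and by Bencs and Csikv\'ari~\cite{BC22} for pseudoforests.

Two standard tools for deterministic counting are correlation decay on the tree of self-avoiding walks~\cite{Wei06} and polynomial interpolation~\cite{Bar16,PR17}. Their usual implementations enumerate structures of logarithmic size. Anand \emph{et al.}~\cite{AFGWW25} derandomized sink popping on graphs of minimum degree at least three, by truncating a backtracking walk after logarithmically many steps. They point to long induced paths as the obstacle to such a truncation.

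The closest work in technique is that of Yin and Zhang~\cite{YZ26} on spin systems of unbounded degree. They store the messages of a self-avoiding walk recursion in a table indexed by depth and last vertex, and compress each entry in $L^2$ of an auxiliary Markov chain on histories. Our algorithm uses this scheme. Their FPTAS bounds each step of the recursion by a step of the Markov chain under a high-temperature condition, and reaches other parameters through zero-freeness. What is new here is the representation of messages by trajectories of a loop-erased walk, the error bound in terms of its expected numbers of visits, and the change of measure described above. These need neither a contraction nor a zero-free region.

For unreliability, work following~\cite{Kar99} has reduced the randomized running time to almost linear~\cite{CLP25}. For the linear threshold model, deterministic methods include an exact algorithm for acyclic networks~\cite{CYZ10} and heuristics for general networks~\cite{CYZ10,GLL11}.

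\section{Definitions and preliminaries}\label{sec:prelim}

We write $\dtv$ for total variation distance, and assume throughout that $0<\eps<1$.

\subsection{Stack walks}

\begin{definition}\label{def:walk}
A \emph{stack walk} is specified by a set $V$ of $n$ vertices, a finite set $A$ of \emph{labels}, a vertex $[a]\in V$ for each label $a$, a start label $a_*$, an integer $K\ge2$, a parameter $t\in[0,1]$, and nonnegative numbers $p(a,b),r(a),s(a)$ for $a,b\in A$, such that
\begin{equation}\label{eq:substochastic}
r(a)+s(a)+\sum_b p(a,b)\le 1-1/K\qquad\text{for all }a\in A.
\end{equation}
A \emph{stack} is a sequence $S=(a_1,\dots,a_\ell)$ such that $a_1=a_*$, all $p(a_i,a_{i+1})$ are positive, and the vertices $[a_i]$ are distinct. The walk starts from $S_*=(a_*)$. In one step from a stack $S$ with last label $a$, it does one of the following.
\begin{itemize}
\item With probability $s(a)$ it halts and \emph{accepts}.
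\item With probability $r(a)$ it \emph{retreats}: the last label is removed. If no label is left, the walk halts without accepting.
\item With probability $p(a,b)$ it \emph{proposes} $b$. If $[b]$ differs from all $[a_i]$, then $b$ is pushed and the new stack is $Sb=(a_1,\dots,a_\ell,b)$. If $[b]=[a_i]$, there is a \emph{collision} at that vertex: with probability $t$ the new stack is $(a_1,\dots,a_i)$, and otherwise the walk halts and \emph{rejects}.
\item With the remaining probability it halts and rejects.
\end{itemize}
\end{definition}

For any sequence of labels $S=(a_1,\dots,a_\ell)$, let $U(S)=\{[a_1],\dots,[a_{\ell-1}]\}$.

\subsection{The occupation weights}

A \emph{sojourn} in a stack $S$ begins when its last label is pushed, or at time zero if $S=S_*$. It lasts until that label is removed or the walk halts. Let $\rho_t(S)$ be the probability that the walk, started from $S$, returns to $S$ during the same sojourn. Here we regard $t$ as a variable and keep the other data fixed. By~\eqref{eq:substochastic} we have $\rho_t(S)\le1-1/K$. The expected number of visits to $S$ in one sojourn is
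\[
g_t(S)=\frac1{1-\rho_t(S)}.
\]
Let $w_t(S)$ be the expected number of visits to $S$ in the entire walk. A sojourn in $Sb$ can only begin with a push from $S$. Hence, if $a$ is the last label of $S$,
\begin{equation}\label{eq:w}
w_t(S_*)=g_t(S_*),\qquad w_t(Sb)=w_t(S)\,p(a,b)\,g_t(Sb).
\end{equation}

\begin{lemma}\label{lem:convex}
For every $t\in[0,1]$ we have $\sum_S w_t(S)\le K$. For every stack $S$, the function $g_t(S)$ is nondecreasing in $t$, and
\[
w_t(S)\le w_0(S)^{1-t}\,w_1(S)^t .
\]
\end{lemma}

\begin{proof}
The sum $\sum_S w_t(S)$ is the expected number of steps, and each step halts with probability at least $1/K$.

The probability of a returning trajectory with $j$ collisions is $t^j$ times a nonnegative number that does not depend on $t$. So $\rho_t(S)$ is a power series in $t$ with nonnegative coefficients, and it is nondecreasing and convex on $[0,1]$. The function $x\mapsto-\log(1-x)$ is increasing and convex, so $\log g_t(S)$ is nondecreasing and convex as well. By~\eqref{eq:w}, $\log w_t(S)$ is a constant plus a sum of such functions.
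\end{proof}

\subsection{Compression}

We use the greedy form of Maurey's sampling argument~\cite{Pis81}, as in~\cite{YZ26}.

\begin{lemma}\label{lem:compress}
Let $\nu$ be a distribution on a finite set $\Omega$, and let $\psi(\omega)$, $\omega\in\Omega$, be Euclidean vectors of squared norm at most $M$. Given $\nu$, all inner products $\langle\psi(\omega),\psi(\omega')\rangle$, and an integer $N\ge1$, one can find $\omega_1,\dots,\omega_N\in\Omega$ with
\[
\Big\|\frac1N\sum_{i=1}^N\psi(\omega_i)-\mathbb{E}_\nu\psi\Big\|^2\le \frac MN ,
\]
deterministically, in time polynomial in the input length and $N$.
\end{lemma}

\begin{proof}
Let $y_i=\sum_{j\le i}(\psi(\omega_j)-\mathbb{E}_\nu\psi)$, and choose each $\omega_i$ in turn to minimize $\|y_i\|^2$. This needs only the inner products. For a random $\omega_i\sim\nu$, the expectation of $\|y_i\|^2$ would be at most $\|y_{i-1}\|^2+M$. Thus $\|y_N\|^2\le NM$.
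\end{proof}

\section{Derandomizing stack walks}\label{sec:walks}

All of our results rest on the following theorem. Its hypothesis holds with $\Lambda=1$ when $t=\theta$.

\begin{theorem}\label{thm:walk}
Fix $\theta\in[0,1)$. Suppose that we are given a stack walk and a number $\Lambda\ge1$ such that $w_t(S)\le\Lambda w_\theta(S)$ for every stack $S$. Then the acceptance probability can be computed deterministically within additive error $\eps$, in time polynomial in the input length, $K$, $\Lambda$ and $1/\eps$.
\end{theorem}

The part of the walk that follows a push interacts with the earlier part of the stack only through its first collision with it. We can therefore run it without knowing the earlier part, record the vertices that it proposes, and determine that collision afterwards.

\begin{definition}
A \emph{record} is a pair $\omega=(L,o)$, where $L$ is a list of distinct vertices and $o$ is one of the symbols $\ret,\acc,\rej$. For $U\subseteq V$, let $\ex_U(\omega)$ be the first vertex of $L$ that lies in $U$, or $o$ if there is no such vertex.
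\end{definition}

The algorithm has two integer parameters $J$ and $N$. It computes a distribution $\nu_{\ell,a,j}$ on records for every depth $\ell=n,n-1,\dots,1$, every label $a$, and $j=0,1,\dots,J$. The index $j$ bounds the number of steps taken from a stack of length $\ell$ during one sojourn. The distributions $\nu_{\ell,a,0}$ and $\nu_{n+1,a,J}$ are concentrated on $(\emptyset,\rej)$.

For $j\ge1$, let $u=[a]$, and let $\nu'_{\ell,a,j}$ be the output distribution of the following experiment. With probability $r(a)$ output $(\emptyset,\ret)$, and with probability $s(a)$ output $(\emptyset,\acc)$. With probability $p(a,b)$ perform Steps 1--3 below for the label $b$. With the remaining probability output $(\emptyset,\rej)$.
\begin{enumerate}
\item Draw $(L,o)$ from $\nu_{\ell+1,b,J}$, and put $[b]$ at the front of $L$.
\item If $u$ occurs in $L$, delete its first occurrence and everything after it, and reset $o$ to $\ret$ with probability $t$ and to $\rej$ otherwise.
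\item If $o\ne\ret$, output $(L,o)$. If $o=\ret$, draw an independent $(L',o')$ from $\nu_{\ell,a,j-1}$ and output $(LL',o')$, where $LL'$ is the concatenation.
\end{enumerate}
Only the first occurrence of each vertex is kept in the output list. The algorithm does not sample. It lists all outcomes of the experiment with their probabilities, and then compresses $\nu'_{\ell,a,j}$ to obtain $\nu_{\ell,a,j}$. Finally it returns the probability that $o=\acc$ under $\nu_{1,a_*,J}$.

To specify the compression we need a weight on sequences of labels. Let $\cS_{\ell,a}$ be the set of all sequences of $\ell$ labels that begin with $a_*$ and end with $a$, whether or not they are stacks. Let $\cS$ be the union of these sets over $1\le\ell\le n$ and $a\in A$.

\begin{lemma}\label{lem:reference}
There is a nonnegative weight $\pi$ on $\cS$ with the following properties.
\begin{enumerate}
\item {\em (domination)} $w_0(S)\le\pi(S)$ for every stack $S$.
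\item {\em (total mass)} $\sum_{S\in\cS}\pi(S)\le2K$.
\item {\em (computability)} Given $\ell$, $a$ and $B\subseteq V$, one can compute in polynomial time the rational number
\[
\pi_{\ell,a}(B)=\sum_{S\in\cS_{\ell,a}:\ U(S)\cap B=\emptyset}\pi(S).
\]
\end{enumerate}
\end{lemma}

Fix $\ell$ and $a$. To a record $\omega$ we assign the vector $\psi(\omega)$ with coordinates
\[
\psi(\omega)_{S,x}=\sqrt{\pi(S)}\cdot\mathbf 1[\ex_{U(S)}(\omega)=x],
\qquad S\in\cS_{\ell,a},\quad x\in V\cup\{\ret,\acc,\rej\}.
\]
Its squared norm is $\pi_{\ell,a}(\emptyset)$. Consider records $\omega=(L,o)$ and $\omega'=(L',o')$. For a vertex $z$ in both lists, let $B_z$ be the set of vertices that precede $z$ in at least one of them. Both records exit at $z$ exactly when $U(S)$ contains $z$ and avoids $B_z$. Therefore
\begin{equation}\label{eq:gram}
\langle\psi(\omega),\psi(\omega')\rangle
=\mathbf 1[o=o']\,\pi_{\ell,a}(L\cup L')+\sum_{z\in L\cap L'}\big(\pi_{\ell,a}(B_z)-\pi_{\ell,a}(B_z\cup\{z\})\big).
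\end{equation}
We apply Lemma~\ref{lem:compress} to $\nu'_{\ell,a,j}$ with these inner products, and let $\nu_{\ell,a,j}$ be the uniform distribution on the resulting multiset of $N$ records. This completes the description of the algorithm.

For $S\in\cS_{\ell,a}$, let $\delta_j(S)$ be the total variation distance between the laws of $\ex_{U(S)}$ under $\nu_{\ell,a,j}$ and under $\nu'_{\ell,a,j}$. Define the \emph{local error}
\[
\delta(S)=\min\Big\{1,\ e^{-J/K}+\sum_{j=1}^J\delta_j(S)\Big\}.
\]
The local error may be large on some stacks. The next lemma shows that, however large it is, it counts only in proportion to how often the true walk visits the stack.

\begin{lemma}\label{lem:error}
The output of the algorithm differs from the acceptance probability by at most $\sum_S w_t(S)\delta(S)$, where the sum is over all stacks.
\end{lemma}

We first deduce the theorem from these two lemmas.

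\subsection*{Proof of Theorem~\ref{thm:walk}.}

Set
\[
\xi=\Big(\frac{\eps}{2\Lambda K}\Big)^{\lceil 1/(1-\theta)\rceil},\qquad
J=K\lceil\log_2(2/\xi)\rceil,\qquad
N=\lceil 4nJ^2/\xi^2\rceil ,
\]
so that $e^{-J/K}+J\sqrt{n/N}\le\xi$.

The total variation distance between two distributions on $n+3\le4n$ points is at most $\sqrt n$ times their Euclidean distance. So Lemma~\ref{lem:compress} gives
\[
\sum_{S\in\cS_{\ell,a}}\pi(S)\delta_j(S)^2\le \frac nN\,\pi_{\ell,a}(\emptyset).
\]
By the Cauchy--Schwarz inequality, $\sum_{S\in\cS_{\ell,a}}\pi(S)\delta_j(S)\le\sqrt{n/N}\,\pi_{\ell,a}(\emptyset)$. Summing over $\ell,a,j$ and using Lemma~\ref{lem:reference}, we get
\[
\sum_{S\text{ stack}}w_0(S)\delta(S)\le\sum_{S\in\cS}\pi(S)\delta(S)\le 2K\xi .
\]
Now use the hypothesis, Lemma~\ref{lem:convex}, H\"older's inequality, and $\delta\le1$:
\begin{align*}
\sum_S w_t(S)\delta(S)
&\le\Lambda\sum_S\big(w_0(S)\delta(S)\big)^{1-\theta}\big(w_1(S)\delta(S)\big)^{\theta}\\
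&\le\Lambda\Big(\sum_S w_0(S)\delta(S)\Big)^{1-\theta}\Big(\sum_S w_1(S)\Big)^{\theta}
\le\Lambda(2K\xi)^{1-\theta}K^\theta\le\eps .
\end{align*}
By Lemma~\ref{lem:error}, the output has the required accuracy.

The algorithm performs $n|A|J$ compressions. Each is applied to at most $3+2|A|N^2$ records of length at most $n$, whose inner products are given by~\eqref{eq:gram}. After a compression all probabilities are multiples of $1/N$, so the bit lengths do not grow from one compression to the next. The running time is therefore polynomial. \qed

\subsection*{Proof of Lemma~\ref{lem:reference}.}

We take the occupation weights of the walk in which collisions are ignored, rounded upward to keep the numbers short. Put $\hat g_{n+1}(a)=M_{n+1}(a)=0$. For $\ell=n,\dots,1$, let
\[
R_\ell(a)=\sum_b p(a,b)\,\hat g_{\ell+1}(b)\,r(b),
\]
let $\hat g_\ell(a)$ be $1/(1-R_\ell(a))$ rounded up to a multiple of $1/(2K)$, and let
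\[
M_\ell(a)=\hat g_\ell(a)\Big(1+\sum_b p(a,b)M_{\ell+1}(b)\Big).
\]
We show by downward induction that these quantities are well defined and satisfy
\begin{equation}\label{eq:potential}
\hat g_\ell(a)\,r(a)+\frac{M_\ell(a)}{2K}\le1 .
\end{equation}
This is clear for $\ell=n+1$. Suppose that it holds for $\ell+1$, and write $R=R_\ell(a)$. Then
\[
R+\frac1{2K}\sum_b p(a,b)M_{\ell+1}(b)\le\sum_b p(a,b)\le1-\frac1K-r(a).
\]
In particular $0\le R<1$, and $\hat g_\ell(a)(1-R)\le 1+1/(2K)$. The left side of~\eqref{eq:potential} is therefore at most
\[
\hat g_\ell(a)\Big(1-\frac1{2K}-R\Big)
\le\hat g_\ell(a)(1-R)\Big(1-\frac1{2K}\Big)\le1 .
\]

Now define
\[
\pi(a_1,\dots,a_\ell)=\prod_{i=1}^{\ell}\hat g_i(a_i)\prod_{i=1}^{\ell-1}p(a_i,a_{i+1}).
\]
The total mass of $\pi$ is $M_1(a_*)$, which is at most $2K$ by~\eqref{eq:potential}.

When $t=0$ every collision halts the walk, so the walk can return to a stack only by a retreat. For a stack $S\in\cS_{\ell,a}$ this gives
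\[
\rho_0(S)=\sum_{b:\ Sb\text{ is a stack}}p(a,b)\,g_0(Sb)\,r(b).
\]
By downward induction on $\ell$ we get $\rho_0(S)\le R_\ell(a)$ and $g_0(S)\le\hat g_\ell(a)$. Domination now follows from~\eqref{eq:w}.

Finally, $\pi_{1,a}(B)=\mathbf 1[a=a_*]\,\hat g_1(a)$ and
\[
\pi_{\ell+1,b}(B)=\hat g_{\ell+1}(b)\sum_{a:\ [a]\notin B}\pi_{\ell,a}(B)\,p(a,b).
\]
Each $\hat g_\ell(a)$ is a multiple of $1/(2K)$ and is at most $K$. So this recursion can be evaluated exactly in polynomial time. \qed

\subsection*{Proof of Lemma~\ref{lem:error}.}

Let $S\in\cS_{\ell,a}$ be a stack, and write $u=[a]$ and $U=U(S)$. Run the walk from $S$ until it first accepts, rejects, retreats from $S$ itself, or proposes a label whose vertex $z$ lies in $U$. In the last case we stop before the collision is resolved. Call the result $\acc$, $\rej$, $\ret$ or $z$, respectively, and let $h(S)$ be its law. The acceptance probability is the mass of $\acc$ under $h(S_*)$.

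We first write a recursion for $h(S)$. Only labels $b$ with $p(a,b)>0$ are considered. Suppose that we are given laws $H_b$ on $U\cup\{u,\ret,\acc,\rej\}$ and a law $H$ on $U\cup\{\ret,\acc,\rej\}$. Let $\cF_S((H_b)_b,H)$ be the output law of the following experiment.
\begin{itemize}
\item With probability $r(a)$ output $\ret$, and with probability $s(a)$ output $\acc$.
\item With probability $p(a,b)$ draw $x$ from $H_b$. If $x=u$, replace it by $\ret$ with probability $t$ and by $\rej$ otherwise. Then output $x$ if $x\neq\ret$, and an independent draw from $H$ if $x=\ret$.
\item With the remaining probability output $\rej$.
\end{itemize}
Take $H_b=h(Sb)$ if $Sb$ is a stack. Otherwise $[b]\in U\cup\{u\}$, and we take $H_b$ to be the point mass at $[b]$. By the strong Markov property,
\begin{equation}\label{eq:true}
h(S)=\cF_S\big((H_b)_b,\ h(S)\big).
\end{equation}
With these $H_b$, the draw from $H$ corresponds to a return to $S$. It is therefore made with probability exactly $\rho_t(S)$.

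Next we check that the algorithm follows the same recursion. Let $h_j(S)$ and $h'_j(S)$ be the laws of $\ex_U$ under $\nu_{\ell,a,j}$ and $\nu'_{\ell,a,j}$. Let $\tilde H_b=h_J(Sb)$ if $Sb$ is a stack, and $\tilde H_b=H_b$ otherwise. In the experiment that defines $\nu'_{\ell,a,j}$, let $x=\ex_{U\cup\{u\}}(L,o)$, evaluated just after Step~1. The list begins with $[b]$, and $U(Sb)=U\cup\{u\}$, so $x$ has law $\tilde H_b$. There are three cases.
\begin{itemize}
\item If $x\in U$, then $x$ precedes every occurrence of $u$ and survives Step~2. The output record exits at $x$.
\item If $x=u$, then after Step~2 the list avoids $U$, and $o$ is $\ret$ with probability $t$ and $\rej$ otherwise.
\item If $x$ is not a vertex, then the list avoids $U$, Step~2 does nothing, and $o=x$.
\end{itemize}
In the last two cases the output record has exit $o$ if $o\ne\ret$, and exit $\ex_U(L',o')$ if $o=\ret$. Hence
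\begin{equation}\label{eq:computed}
h'_j(S)=\cF_S\big((\tilde H_b)_b,\ h_{j-1}(S)\big).
\end{equation}

Let $d_j(S)=\dtv(h(S),h_j(S))$. We pass from~\eqref{eq:true} to~\eqref{eq:computed} in two stages. First replace the second argument $h(S)$ by $h_{j-1}(S)$, keeping the true laws $H_b$. This changes the output law by at most $\rho_t(S)d_{j-1}(S)$. Then replace each $H_b$ by $\tilde H_b$, at a cost of at most $p(a,b)\,\dtv(H_b,\tilde H_b)$. Including the compression, we obtain
\[
d_j(S)\le\delta_j(S)+\rho_t(S)\,d_{j-1}(S)+\sum_{b:\ Sb\text{ is a stack}}p(a,b)\,d_J(Sb).
\]
Iterate this in $j$, using $d_0(S)\le1$, $\rho_t(S)^J\le e^{-J/K}$ and $\sum_{i\ge0}\rho_t(S)^i=g_t(S)$. Since also $d_J(S)\le1$ and $g_t(S)\ge1$, it follows that
\[
d_J(S)\le g_t(S)\Big(\delta(S)+\sum_{b:\ Sb\text{ is a stack}}p(a,b)\,d_J(Sb)\Big).
\]
Stacks have length at most $n$. Expanding this inequality from $S_*$ and using~\eqref{eq:w} gives $d_J(S_*)\le\sum_S w_t(S)\delta(S)$. As $U(S_*)=\emptyset$, the output of the algorithm is the mass of $\acc$ under $h_J(S_*)$. \qed

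\section{Counting pseudoforests}\label{sec:pseudoforests}

We now prove Theorems~\ref{thm:bases} and~\ref{thm:weighted}. For a set of edges $F$, or a path or cycle, write $\beta(F)$ for the product of its edge weights.

Let $G=(V,E)$ be a graph without loops, with edge weights $\beta_e\ge0$ and vertex weights $\mu_v>0$. Let $\gamma\in[0,2]$, and put
\[
t=1-\gamma/2,\qquad D_v=1+\mu_v+\sum_{e\ni v}\beta_e .
\]
For $v\in W\subseteq V$, let $\mu_v^W$ be $\mu_v$ plus the sum of the weights of the edges from $v$ to $V\setminus W$. Define
\[
Y_\gamma(W)=\sum_F\gamma^{c(F)}\beta(F)\prod_T\Big(1+\sum_{v\in T}\mu_v^W\Big).
\]
Here $F$ ranges over the pseudoforests of $G[W]$, and $T$ over the tree components of $(W,F)$, including isolated vertices. Note that $Y_\gamma(W)\ge1$ and $Y_\gamma(\emptyset)=1$.

A \emph{directed cycle} is a cycle with one of its two orientations. It may consist of two distinct parallel edges, but not of one edge traversed twice. The following recursion is proved in Appendix~\ref{app:recursion}.

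\begin{lemma}\label{lem:recursion}
For $u\in W\subseteq V$,
\[
Y_\gamma(W)=D_uY_\gamma(W-u)-\sum_{f=uu'}\beta_f(1+\beta_f)\,Y_\gamma(W-u-u')-t\sum_{C\ni u}\beta(C)\,Y_\gamma(W\setminus V(C)),
\]
where $f$ ranges over the edges of $G[W]$ at $u$, and $C$ over the directed cycles of $G[W]$ through $u$.
\end{lemma}

Given $v\in W$, we define a stack walk on the vertex set $W$ with parameter $t$. Its labels are $a_*$, with $[a_*]=v$, and the pairs $(e,u)$ in which $e$ is an edge of $G[W]$ and $u$ is an endpoint of $e$, with $[(e,u)]=u$. The label $(e,u)$ means that the path enters $u$ along $e$. For a label $a$ with $[a]=u$, and each edge $f=uu'$ of $G[W]$ other than the edge of $a$, set
\[
p\big(a,(f,u')\big)=\frac{\beta_f}{D_u}.
\]
Set also
\[
r\big((e,u)\big)=\frac{1+\beta_e}{D_u},\qquad s(a_*)=\frac1{D_v}.
\]
All other values of $p,r,s$ are zero. At a label with vertex $u$, the left side of~\eqref{eq:substochastic} equals $1-\mu_u^W/D_u$. So we may take any integer $K\ge\max_u D_u/\mu_u$. Note that $p,r,s$ do not depend on $\gamma$ once $\mu$ is fixed.

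\begin{lemma}\label{lem:representation}
Let $S$ be a stack of this walk with last vertex $u$, and let $W'=W\setminus U(S)$. Then
\[
g_t(S)=D_u\frac{Y_\gamma(W'-u)}{Y_\gamma(W')},
\qquad
w_t(S)=\beta(S)\,D_u\frac{Y_\gamma(W'-u)}{Y_\gamma(W)},
\]
where $\beta(S)$ is the weight of the path described by $S$. The acceptance probability equals $Y_\gamma(W-v)/Y_\gamma(W)$, and it is at least $1/D_v$.
\end{lemma}

\begin{proof}
We prove the formula for $g_t(S)$ by downward induction on the length of $S$. A first return to $S$ within a sojourn happens in one of two ways.

The walk may push some $b=(f,u')$ with $u'\in W'-u$, and end the sojourn in $Sb$ by a retreat. By induction, this has probability
\[
\frac{\beta_f}{D_u}\,g_t(Sb)\,\frac{1+\beta_f}{D_{u'}}
=\frac{\beta_f(1+\beta_f)\,Y_\gamma(W'-u-u')}{D_u\,Y_\gamma(W'-u)} .
\]

Otherwise the walk reaches a stack $Sb_1\cdots b_j$ with $j\ge1$, collides at $u$, and survives the collision. The edges of $b_1,\dots,b_j$ and the proposed edge form a directed cycle $C$ of $G[W']$ through $u$. Each such cycle arises from exactly one choice of these labels. For $j=1$ this uses the fact that a label never proposes its own edge. The event occurs at most once up to the first return, so its probability equals its expected number of occurrences. As in~\eqref{eq:w}, and then by induction, this is
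\[
t\,\frac{\beta(C)}{D_u}\prod_{i=1}^j\frac{g_t(Sb_1\cdots b_i)}{D_{[b_i]}}
=\frac{t\,\beta(C)\,Y_\gamma(W'\setminus V(C))}{D_u\,Y_\gamma(W'-u)} .
\]

Summing over $f$ and $C$ and applying Lemma~\ref{lem:recursion} to $W'$ gives
\[
1-\rho_t(S)=\frac{Y_\gamma(W')}{D_u\,Y_\gamma(W'-u)},
\]
as required. The formula for $w_t(S)$ follows from~\eqref{eq:w}. The acceptance probability is $g_t(S_*)/D_v$, and $g_t(S_*)\ge1$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:weighted}.}

Let $G$ have vertices $v_1,\dots,v_n$, and put $\eta=\eps/(8n)$. Let $\lambda_v$ be $\gamma$ times the sum of the weights of the loops at $v$. Delete the loops, and set $\mu_v=\lambda_v+\eta$.

A pseudoforest of the original graph is obtained from a pseudoforest without loops by adding at most one loop to each tree component. So $Z_\gamma(G)$ is the sum defining $Y_\gamma(V)$ with $\lambda$ in place of $\mu$. Replacing $\lambda$ by $\mu$ multiplies the factor of a tree with $k$ vertices by a number in $[1,(1+\eta)^k]$. Hence
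\begin{equation}\label{eq:regularize}
Z_\gamma(G)\le Y_\gamma(V)\le(1+\eta)^nZ_\gamma(G).
\end{equation}

Let $W_i=\{v_1,\dots,v_i\}$, $D=\max_vD_v$ and $K=\lceil D/\eta\rceil$. By Lemma~\ref{lem:representation}, the ratio $x_i=Y_\gamma(W_{i-1})/Y_\gamma(W_i)$ is the acceptance probability of a stack walk, and $x_i\ge1/D$. An estimate $\tilde x_i$ with additive error $\eta/D$ thus has relative error at most $\eta$. Since $Y_\gamma(V)=\prod_i x_i^{-1}$, such estimates satisfy
\[
1-\eps\le(1+\eta)^{-n}\le\frac{\prod_i\tilde x_i^{-1}}{Z_\gamma(G)}\le\Big(\frac{1+\eta}{1-\eta}\Big)^n\le1+\eps .
\]
It remains to compute the $\tilde x_i$.

\paragraph{Positive cycle weight.}
If $\gamma>0$, apply Theorem~\ref{thm:walk} with $\theta=t=1-\gamma/2$ and $\Lambda=1$. This proves Item~\ref{item:positive}.

\paragraph{Zero cycle weight.}
If $\gamma=0$, then $t=1$ and $\mu_v=\eta$. We keep these vertex weights and compare the walk with the one of parameter $1/2$, which corresponds to $Y_1$. By Lemmas~\ref{lem:convex} and~\ref{lem:representation}, for all $v\in W$,
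\[
\frac{Y_1(W-v)}{Y_1(W)}=\frac{g_{1/2}(S_*)}{D_v}\le\frac{g_1(S_*)}{D_v}=\frac{Y_0(W-v)}{Y_0(W)} .
\]
So $Y_1(W)/Y_0(W)$ is nondecreasing in $W$. Deleting loops does not increase $Z_1$, and the argument for~\eqref{eq:regularize} gives $Y_1(V)\le(1+\eta)^nZ_1(G)$. Therefore
\[
1\le\frac{Y_1(W)}{Y_0(W)}\le\frac{Y_1(V)}{Y_0(V)}\le\frac{(1+\eta)^nZ_1(G)}{Z_0(G)}\le2\Lambda
\qquad\text{for all }W\subseteq V.
\]
In the notation of Lemma~\ref{lem:representation}, every stack satisfies
\[
\frac{w_1(S)}{w_{1/2}(S)}=\frac{Y_0(W'-u)}{Y_1(W'-u)}\cdot\frac{Y_1(W)}{Y_0(W)}\le2\Lambda .
\]
Theorem~\ref{thm:walk} with $\theta=1/2$, and $2\Lambda$ in place of $\Lambda$, now proves Item~\ref{item:zero}. \qed

\subsection*{Proof of Theorem~\ref{thm:bases}.}

The number of independent sets is $Z_1(G)$ with all weights equal to one.

For the bases, let $I_k$ be the number of pseudoforests with $k$ edges. The rank $r$ of the matroid is $n$ minus the number of components of $G$ that are trees. If $k<r$, every independent set of size $k$ is contained in one of size $k+1$. Thus $I_k\le(k+1)I_{k+1}\le nI_{k+1}$. Give every edge the weight $\beta=\lceil8n/\eps\rceil$. Then
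\[
I_r\le\beta^{-r}Z_1(G)\le I_r\sum_{j\ge0}(n/\beta)^j\le(1+\eps/4)\,I_r .
\]
It suffices to compute $Z_1(G)$ within relative error $\eps/4$, which Theorem~\ref{thm:weighted} does in polynomial time. \qed

\section{Unreliability and influence}

In this section we prove Theorems~\ref{thm:unreliability} and~\ref{thm:influence}. We begin with a lemma that holds for all graphs.

\begin{lemma}\label{lem:acyclic}
Let each edge $e$ of a graph be selected independently with probability $q_e$. The probability that the selected edges form a forest can be computed deterministically within additive error $\eps$, in time polynomial in the input length and $1/\eps$.
\end{lemma}

\begin{proof}
Let there be $m\ge1$ edges. Replace each $q_e$ by $\min\{q_e,1-\eps/(2m)\}$, which changes the answer by at most $\eps/2$. Put $\beta_e=q_e/(1-q_e)\le2m/\eps$. Let $G_j$ consist of the first $j$ edges, and let $P_j$ be the probability that the selected edges of $G_j$ form a forest. Then $P_0=1$, and
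\[
\frac{\eps}{2m}P_{j-1}\le P_j\le P_{j-1},
\qquad
Z_1(G_j)\le\prod_{e\in G_j}(1+\beta_e)=\frac{Z_0(G_j)}{P_j}.
\]
So if $P_{j-1}\ge\eps/4$, then Item~\ref{item:zero} of Theorem~\ref{thm:weighted} applies to $G_j$ with $\Lambda=8m/\eps^2$. It gives an estimate $\tilde P_j$ with relative error at most $\eps/4$.

Compute these estimates for $j=1,2,\dots,m$ in order. If $\tilde P_j<\eps/3$, then $P_m\le P_j<\eps/2$, and we stop and output $0$. Otherwise $P_j\ge\eps/4$, and the next estimate is valid. If we never stop, we output $\tilde P_m$.
\end{proof}

For very reliable networks we sum over near-minimum cuts, following Karger~\cite{Kar99}. We need two known facts about connected graphs with $n\ge2$ vertices and positive edge weights. For each integer $\alpha\ge1$, there are at most $n^{2\alpha}$ cuts whose weight is at most $\alpha$ times the minimum~\cite{Kar99}. For fixed $\alpha$ and rational weights, these cuts can be listed in deterministic polynomial time~\cite{NNI97}.

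\subsection*{Proof of Theorem~\ref{thm:unreliability}.}

Contract the edges with $q_e=0$, and delete the loops and the edges with $q_e=1$. The result is planar. The answer is trivial unless it is connected and has $n\ge2$ vertices. Let $Q$ be the unreliability. For a cut $C$ let $z(C)=\prod_{e\in C}q_e$, and let $z_*=\max_Cz(C)$. Clearly $Q\ge z_*$.

The cuts with $z(C)\ge z_*^2$ are those of at most twice the minimum weight, for the weights $\ln(1/q_e)$. To find them, round each weight up to a rational number at most twice as large, list the cuts of at most four times the new minimum weight, and evaluate $z(C)$ on this list. This also determines $z_*$.

Suppose first that $z_*\ge(\eps/(6n^8))^2$. The failed edges contain a cut exactly when they contain a cycle of the planar dual. Lemma~\ref{lem:acyclic}, applied to the dual with error $\eps z_*$, computes $Q$ within relative error $\eps$ in polynomial time.

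Suppose now that $z_*<(\eps/(6n^8))^2$. For $j\ge1$ there are at most $n^{2j+2}$ cuts with $z_*^{j+1}<z(C)\le z_*^j$. Hence
\[
\sum_C\sqrt{z(C)}\le\sum_{j\ge1}n^{2j+2}z_*^{j/2}\le2n^4\sqrt{z_*}.
\]
The symmetric difference of distinct cuts $C,C'$ is a cut. So the probability that both fail is
\[
\sqrt{z(C)\,z(C')\,z(C\triangle C')}\le\sqrt{z_*}\sqrt{z(C)\,z(C')} .
\]
By the Bonferroni inequalities, $Q$ differs from $\sum_Cz(C)$ by at most $4n^8z_*^{3/2}$. The cuts with $z(C)<z_*^2$ contribute at most $z_*\sum_C\sqrt{z(C)}\le2n^4z_*^{3/2}$ to this sum. We output the sum over the other cuts. The error is at most $6n^8z_*^{3/2}\le\eps z_*\le\eps Q$. \qed

\subsection*{Proof of Theorem~\ref{thm:influence}.}

Let every vertex $v$ independently choose at most one other vertex, choosing $u$ with probability $b_{uv}$. Kempe, Kleinberg and Tardos~\cite{KKT03} show that the final active set has the same law as the set of vertices from which the successive choices lead into $X$. Thus the probability that $v$ becomes active is the probability that this sequence of choices reaches $X$ before it stops or repeats a vertex.

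Consider the stack walk with $A=V$, $[a]=a$, $a_*=v$, $t=0$ and $r=0$. For $u\in X$ set $s(u)=1-1/K$. For $u\notin X$ and $u'\ne u$ set $p(u,u')=(1-1/K)\,b_{u'u}$. All other values are zero. This walk follows the sequence of choices, except that each step rejects with an additional probability of $1/K$. It takes at most $n$ steps, so its acceptance probability is within $n/K$ of the probability that $v$ becomes active.

Take $K=\lceil2n^2/\eps\rceil$, apply Theorem~\ref{thm:walk} with $\theta=0$ and error $\eps/(2n)$, and sum over $v$. This gives $\sigma(X)$ within additive error $\eps$. It is an FPTAS because $\sigma(\emptyset)=0$ and $\sigma(X)\ge|X|$.

The function $\sigma$ is monotone and submodular~\cite{KKT03}. Let $\mathrm{OPT}=\max_{|X|=k}\sigma(X)\ge k$, and run the greedy algorithm~\cite{NWF78} with values of $\sigma$ that have additive error at most $\eps/2$. A step from the current set $X$ increases $\sigma$ by at least $(\mathrm{OPT}-\sigma(X))/k-\eps$. After $k$ steps we have $\sigma(X)\ge(1-1/e)\mathrm{OPT}-k\eps\ge(1-1/e-\eps)\mathrm{OPT}$. \qed

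\appendix

\section{Proof of Lemma~\ref{lem:recursion} (an expansion in edges and cycles)}\label{app:recursion}

A \emph{piece} is either an edge $e$, with weight $-\beta_e-\beta_e^2$, or a directed cycle $C$, with weight $-t\beta(C)$. We claim that
\begin{equation}\label{eq:pieces}
Y_\gamma(W)=\sum_{\mathcal P}\ \prod_{P\in\mathcal P}\mathrm{weight}(P)\prod_{v\in W\setminus V(\mathcal P)}D_v ,
\end{equation}
where $\mathcal P$ ranges over the families of vertex-disjoint pieces in $G[W]$. The weights of the pieces and the numbers $D_v$ do not depend on $W$. So the lemma follows from~\eqref{eq:pieces} by splitting the sum according to the piece that covers $u$, if any.

To prove the claim, expand each factor on the right as
\[
D_v=(1+\mu_v^W)+\sum_{e\in G[W]:\ e\ni v}\beta_e .
\]
In the first term we call $v$ a \emph{root}. In the term $\beta_e$ we draw an arrow from $v$ along $e$. Expand each edge piece into a \emph{marked edge} of weight $-\beta_e$, and a pair of opposite arrows along $e$ of weight $-\beta_e^2$. Draw each cycle piece as a cycle of arrows. In the resulting diagram, every vertex either is a root, or lies on one marked edge, or has one outgoing arrow.

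Now collect the terms that give the same diagram. A pair of opposite arrows along $e$ comes either from two vertex factors or from an edge piece. Its total weight is $\beta_e^2-\beta_e^2=0$, so diagrams containing such a pair cancel. A directed cycle $C$ of arrows comes either from vertex factors or from a cycle piece. Its total weight is $(1-t)\beta(C)$.

In a remaining diagram, let $F$ be the set of edges that are marked or carry an arrow. Following the arrows from any vertex leads to a root, a marked edge or a directed cycle. Thus $F$ is a pseudoforest. Conversely, the diagrams with a given $F$ correspond bijectively to the following independent choices: an orientation of each cycle, and either a root or a marked edge in each tree component. All other arrows then point toward the cycle, the root or the marked edge.

After the factor $\beta(F)$ is taken out, each component with a cycle contributes $2(1-t)=\gamma$. Each tree component $T$ contributes
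\[
\sum_{v\in T}(1+\mu_v^W)-|E(T)|=1+\sum_{v\in T}\mu_v^W .
\]
This proves~\eqref{eq:pieces}. \qed

\end{document}
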